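# Fixpoint Checks by Subtracting a Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a non-expansive function on $\mathbb M^Y$, where $\mathbb M$ is a complete MV-chain and $Y$ is finite. Baldan, Eggert, König and Padoan proved that a fixpoint $a$ of $f$ is the greatest one exactly when an associated function on subsets of $Y$ has an empty greatest fixpoint. We give a short proof of this theorem in its full generality. Once $a$ is taken as the origin, subtracting a constant preserves post-fixpoints. A suitable subtraction makes any non-zero post-fixpoint constant on its support, and this support is the required set. The companion rule for pre-fixpoints is the same theorem applied to $b\mapsto a\sqcup f(b)$.

## 1. Introduction

By the Knaster–Tarski theorem [Tar55], every post-fixpoint of a monotone function $f$ on a complete lattice is a lower bound for its greatest fixpoint $\nu f$. Upper bounds have no equally simple witnesses in general. Baldan, Eggert, König and Padoan [BEKP23] found such witnesses for non-expansive functions $f:\mathbb M^Y\to\mathbb M^Y$, with $Y$ finite and $\mathbb M$ a complete MV-chain such as $[0,1]$ or $\{0,\dots,k\}$. Their proof rules are

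$$
\frac{f(a)=a\qquad \nu f_a^\#=\emptyset}{\nu f=a}
\qquad\qquad
\frac{f(a)\le a\qquad \nu f_a^*=\emptyset}{\nu f\le a}
$$

Here $f_a^\#$ sends a set $S\subseteq Y$ to the set of points at which a small uniform increase of $a$ on $S$ is fully reproduced by $f$, and $f_a^*$ is a restriction of it. Their main theorem [BEKP23, Theorem 4.2] states that the first rule is sound and complete. It generalises the criterion of self-closed relations for behavioural metrics [Fu12, BBL+19]. The later papers [BEKP22, BEKMP25] quote the theorem, and we know of no other proof of it.

The proof in [BEKP23] first compares $f$ with $f_a^\#$ on *all* arguments in an interval above $a$. To this end it decomposes an arbitrary increase into a sum of nested step functions, estimates the effect of $f$ on that sum, and derives an approximation theorem. Soundness then needs a further lemma, which applies this theorem to $\nu f$. Completeness uses a Galois connection and a fixpoint transfer theorem from abstract interpretation.

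These steps can be avoided by modifying the post-fixpoint itself. Consider the function
$$\Delta(x)=f(a\oplus x)\ominus f(a),$$
which describes how $f$ responds to an increase $x$. If $a$ is a fixpoint other than $\nu f$, then $\nu f\ominus a$ is a non-zero fixpoint of $\Delta$. By non-expansiveness, it remains a post-fixpoint when we subtract a constant. We subtract so much that only its highest level stays positive. What is left is a uniform increase that sustains itself, which is precisely what $f_a^\#$ detects.

**Motivating example.** On $[0,1]^3$ let $f(b_1,b_2,b_3)=(b_2,\,b_1,\,b_1/2)$. The fixpoint $a=(0.2,0.2,0.1)$ lies below $\nu f=(1,1,0.5)$. The difference $(0.8,0.8,0.4)$ is not a uniform increase. Subtracting $0.4$ leaves $(0.4,0.4,0)$, which is uniform on $\{1,2\}$. It also sustains itself, since $f$ maps the increased vector $(0.6,0.6,0.1)$ to $(0.6,0.6,0.3)$. Hence $\{1,2\}\subseteq\nu f_a^\#$.

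**Contributions.** We prove the main theorem (Theorem 4.1) from three textbook laws of MV-algebras and three lemmas of a few lines each (Lemmas 2.2, 3.3 and 3.5). The definitions and hypotheses are those of [BEKP23], and none of its results is assumed. The rule for pre-fixpoints becomes a special case, and we determine exactly when it applies (Theorem 4.2). The approximation theorem is no longer needed, but we show that it also follows from the same lemmas (Theorem 3.6). The origins of the ideas involved are discussed in Section 5.

## 2. Lattices and MV-algebras

Let $h$ be a monotone function on a complete lattice. An element $l$ is a *post-fixpoint* if $l\le h(l)$ and a *pre-fixpoint* if $h(l)\le l$. The Knaster–Tarski theorem says that $h$ has a greatest post-fixpoint $\nu h$ and a least pre-fixpoint $\mu h$, and that both are fixpoints.

**Definition 2.1** (MV-chain). An *MV-algebra* is a commutative monoid $(\mathbb M,\oplus,0)$ with an involution $u\mapsto\overline u$ such that, writing $1=\overline 0$ and $u\ominus v=\overline{\overline u\oplus v}$,
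$$u\oplus1=1,\qquad (u\ominus v)\oplus v=(v\ominus u)\oplus u .$$
It is ordered by letting $u\le v$ if $u\oplus w=v$ for some $w$. It is a *complete MV-chain* if this order is total and a complete lattice.

In $[0,1]$ and $\{0,\dots,k\}$, the operations $\oplus$ and $\ominus$ are truncated addition and subtraction. In every MV-algebra, $\le$ is a lattice order with bounds $0$ and $1$, and the following laws hold [CDM00, Section 1.1]:

$$u\ominus v\le w\iff u\le v\oplus w, \tag{M1}$$
$$u\oplus(v\ominus u)=u\sqcup v, \tag{M2}$$
$$u\ominus(u\ominus v)=u\sqcap v. \tag{M3}$$

We freely use some immediate consequences of the definitions and (M1). The operation $\oplus$ is monotone, and $\ominus$ is monotone in its first and antitone in its second argument. Moreover, $u\ominus v=0$ iff $u\le v$, and
$$(u\ominus v)\ominus w=u\ominus(v\oplus w)=(u\ominus w)\ominus v .$$

From now on $\mathbb M$ is a complete MV-chain with $0\ne1$ (otherwise there is nothing to prove), and $Y,Z$ are finite sets. Order and operations on $\mathbb M^Y$ are pointwise, and elements of $\mathbb M$ also denote constant functions. We set $\max\emptyset=0$ and $\min\emptyset=1$. The *step* $\theta_S\in\mathbb M^Y$ has value $\theta$ on $S\subseteq Y$ and $0$ elsewhere.

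**Lemma 2.2** (cutting down to a step). *Let $0<\delta\in\mathbb M$, let $x\in\mathbb M^Y$ satisfy $x\le\delta$, and let $S=\{y\mid x(y)=\delta\}$. There is $c\in\mathbb M$ such that $\theta=\delta\ominus c$ is non-zero and $x\ominus c=\theta_S$.*

*Proof.* Let $c$ be the maximum of $x$ outside $S$. Then $c<\delta$, so $\theta\neq0$. The function $x\ominus c$ equals $\theta$ on $S$ and $0$ elsewhere. ∎

## 3. Non-expansive functions and their approximations

### 3.1. Increments

**Definition 3.1** (non-expansiveness). Let $\|x\|=\max_y x(y)$. A function $f:\mathbb M^Y\to\mathbb M^Z$ is *non-expansive* if $\|f(b)\ominus f(b')\|\le\|b\ominus b'\|$ for all $b,b'\in\mathbb M^Y$.

By (M1), $\|b\ominus b'\|\le c$ means $b\le b'\oplus c$. So $f$ is non-expansive iff, for all $b,b'\in\mathbb M^Y$ and $c\in\mathbb M$,
$$b\le b'\oplus c\quad\Longrightarrow\quad f(b)\le f(b')\oplus c. \tag{N}$$
The case $c=0$ shows that $f$ is monotone. For the rest of this section, fix a non-expansive $f:\mathbb M^Y\to\mathbb M^Z$ and $a\in\mathbb M^Y$.

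**Definition 3.2** (increment). The *increment* of $f$ at $a$ is the monotone function $\Delta:\mathbb M^Y\to\mathbb M^Z$ given by $\Delta(x)=f(a\oplus x)\ominus f(a)$.

**Lemma 3.3** (subtracting a constant). *For all $x\in\mathbb M^Y$ and $c\in\mathbb M$,*
$$\Delta(x)\ominus c\le\Delta(x\ominus c).$$

*Proof.* By (M1), $a\oplus x\le(a\oplus(x\ominus c))\oplus c$. By (N) and (M1), $f(a\oplus x)\ominus c\le f(a\oplus(x\ominus c))$. Now subtract $f(a)$ from both sides. ∎

### 3.2. Approximations

The next definition is that of [BEKP23, Section 3], written in terms of $\Delta$.

**Definition 3.4** (approximation). Let $[Y]_a=\{y\mid a(y)\ne1\}$ and $\delta_a=\min\{\overline{a(y)}\mid y\in[Y]_a\}$. For $S\subseteq[Y]_a$ and $\theta>0$, put
$$f^\#_{a,\theta}(S)=\{z\in[Z]_{f(a)}\mid\theta\le\Delta(\theta_S)(z)\}.$$
Let $\iota(S,z)$ be the largest $\theta\in\mathbb M$ with $\theta\le\Delta(\theta_S)(z)$. It exists by Knaster–Tarski, applied to $\theta\mapsto\Delta(\theta_S)(z)$. Let $\iota=\iota_a^f>0$ be the least among $\delta_a$ and the finitely many non-zero values $\iota(S,z)$. The *$a$-approximation* of $f$ is the monotone function
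$$f_a^\#=f^\#_{a,\iota}:\mathbf 2^{[Y]_a}\to\mathbf 2^{[Z]_{f(a)}}.$$

Note that $\Delta(x)(z)=0$ whenever $f(a)(z)=1$. Hence the condition $z\in[Z]_{f(a)}$ is automatic.

**Lemma 3.5** (thresholds). *For $S\subseteq[Y]_a$ and $\theta>0$ we have $f^\#_{a,\theta}(S)=\{z\mid\theta\le\iota(S,z)\}$. Consequently $f^\#_{a,\theta}(S)\subseteq f^\#_a(S)$, with equality if $\theta\le\iota$.*

*Proof.* If $z\in f^\#_{a,\theta}(S)$, then $\theta\le\iota(S,z)$ by definition. Conversely, let $\theta\le\eta=\iota(S,z)$ and put $c=\eta\ominus\theta$. By (M3), $\eta\ominus c=\theta$, so Lemma 3.3 gives
$$\theta=\eta\ominus c\le\Delta(\eta_S)(z)\ominus c\le\Delta(\theta_S)(z).$$
For the last claim, the set $\{z\mid\theta\le\iota(S,z)\}$ is contained in $\{z\mid\iota(S,z)\ne0\}$, and equals it when $\theta\le\iota$. ∎

### 3.3. The approximation theorem

Section 4 does not depend on this subsection. We include it to show that [BEKP23, Theorem 3.14] is also within reach of the three lemmas. For $\delta>0$ and $a\le b\le a\oplus\delta$, let
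$$\gamma_{a,\delta}(b)=\{y\in[Y]_a\mid\delta\le b(y)\ominus a(y)\}.$$

**Theorem 3.6** (approximation). *Let $\delta>0$.*

1. *For all $b$ with $a\le b\le a\oplus\delta$, we have $\gamma_{f(a),\delta}(f(b))\subseteq f_a^\#(\gamma_{a,\delta}(b))$.*
2. *If $\delta\le\delta_a$, then equality holds for all such $b$ iff $\delta\le\iota$.*

*Proof.* Put $x=b\ominus a$. Then $x\le\delta$ and $a\oplus x=b$ by (M1) and (M2). Thus
$$S:=\gamma_{a,\delta}(b)=\{y\mid x(y)=\delta\},\qquad T:=\gamma_{f(a),\delta}(f(b))=\{z\mid\delta\le\Delta(x)(z)\}.$$

(1) Take $c,\theta$ from Lemma 2.2. For $z\in T$, Lemma 3.3 gives $\theta=\delta\ominus c\le\Delta(x)(z)\ominus c\le\Delta(\theta_S)(z)$. By Lemma 3.5, $z\in f_a^\#(S)$.

(2) If $\delta\le\iota$, then $f_a^\#(S)=f^\#_{a,\delta}(S)\subseteq T$, because $\delta_S\le x$.

If $\iota<\delta\le\delta_a$, then $\iota=\iota(R,z)$ for some $R\subseteq[Y]_a$ and some $z$. Choose $b=a\oplus\delta_R$. The definition of $\ominus$ and (M3) give $(u\oplus\delta)\ominus u=\overline u\ominus(\overline u\ominus\delta)=\overline u\sqcap\delta$, so $x=\delta_R$. Hence $S=R$ and $T=f^\#_{a,\delta}(R)$. By Lemma 3.5, $z$ lies in $f_a^\#(S)$ but not in $T$. ∎

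## 4. Proof rules

In this section $f:\mathbb M^Y\to\mathbb M^Y$ is non-expansive, and $\Delta$ is its increment at $a$.

### 4.1. The rule for fixpoints

If $f(a)=a$, then $f_a^\#$ maps $\mathbf 2^{[Y]_a}$ to itself and so has a greatest fixpoint.

**Theorem 4.1** (soundness and completeness; [BEKP23, Theorem 4.2]). *Let $\mathbb M$ be a complete MV-chain, $Y$ a finite set, and $a$ a fixpoint of a non-expansive function $f:\mathbb M^Y\to\mathbb M^Y$. Then $a=\nu f$ iff $\nu f_a^\#=\emptyset$.*

*Proof.* Suppose $a\ne\nu f$, and let $x=\nu f\ominus a$. Since $a<\nu f$, we have $x\ne0$ and, by (M2), $a\oplus x=\nu f$. Therefore $\Delta(x)=x$. Lemma 2.2 with $\delta=\|x\|$ yields $c$ such that $x\ominus c=\theta_S$, where $\theta>0$ and $S\ne\emptyset$. By Lemma 3.3,
$$\theta_S=x\ominus c=\Delta(x)\ominus c\le\Delta(x\ominus c)=\Delta(\theta_S).$$
We have $S\subseteq[Y]_a$, since $x$ vanishes wherever $a$ equals $1$. So the inequality says $S\subseteq f^\#_{a,\theta}(S)$, and Lemma 3.5 gives $S\subseteq f_a^\#(S)$. Hence $\nu f_a^\#\supseteq S\ne\emptyset$.

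Conversely, suppose $S=\nu f_a^\#\ne\emptyset$, and let $b=a\oplus\iota_S$. The equation $S=f^\#_{a,\iota}(S)$ gives $\iota_S\le f(b)\ominus a$. In particular, $f(b)\not\le a$. Since $a=f(a)\le f(b)$, (M2) also gives
$$b\le a\oplus(f(b)\ominus a)=f(b).$$
So $b\le\nu f$, and hence $f(b)\le\nu f$. As $f(b)\not\le a$, we conclude that $a\ne\nu f$. ∎

The second half of the proof also provides the improvement used in algorithms. If $S=\nu f_a^\#$ is non-empty, then $a\oplus\iota_S$ is a post-fixpoint strictly above $a$.

### 4.2. The rule for pre-fixpoints

Let $f(a)\le a$. Following [BEKP23], put
$$E=\{y\in[Y]_a\mid f(a)(y)=a(y)\},\qquad f_a^*(S)=f_a^\#(S)\cap E\quad\text{for }S\subseteq E .$$
A pre-fixpoint $a$ of $f$ is a fixpoint of $g(b)=a\sqcup f(b)$. It turns out that $f_a^*$ is just the approximation of $g$, restricted to subsets of $E$.

**Theorem 4.2** (pre-fixpoints). *Let $a$ be a pre-fixpoint of $f$, and let $g(b)=a\sqcup f(b)$. Then $\nu f_a^*=\emptyset$ iff $\nu g=a$. In particular, $\nu f_a^*=\emptyset$ implies $\nu f\le a$, which is [BEKP23, Theorem 4.6].*

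*Proof.* The function $g$ inherits (N) from $f$, and $g(a)=a$. Let $e=a\ominus f(a)$, so that $a=f(a)\oplus e$ by (M2). The increment of $g$ at $a$ is
$$\Delta'(x)=(a\sqcup f(a\oplus x))\ominus a=f(a\oplus x)\ominus a=\Delta(x)\ominus e.$$
Fix $S\subseteq[Y]_a$ and $\theta>0$. At points where $e(y)=0$, the two increments agree. At points where $e(y)\ne0$, the bound $\Delta(\theta_S)\le\theta$, which follows from (N), gives
$$\Delta'(\theta_S)(y)\le\theta\ominus e(y)<\theta .$$
The last inequality is strict because $\theta\ominus(\theta\ominus e(y))=\theta\sqcap e(y)\ne0$. Hence $g^\#_{a,\theta}(S)=f^\#_{a,\theta}(S)\cap E$.

Taking $\theta=\min\{\iota_a^f,\iota_a^g\}$ and using Lemma 3.5, we get $g_a^\#(S)=f_a^\#(S)\cap E$. So $g_a^\#$ and $f_a^*$ have the same fixpoints, and the equivalence is Theorem 4.1 for $g$. Finally, $\nu f=f(\nu f)\le g(\nu f)$, so $\nu f\le\nu g$. ∎

**Remark 4.3.** It is observed in [BEKP23] that this rule is incomplete. Theorem 4.2 gives the reason: the rule tests the stronger property $\nu g=a$. For example, take $f(b_1,b_2)=(\min\{b_1,b_2\},0)$ on $[0,1]^2$ and $a=(0,1)$. Then $\nu f=(0,0)\le a$, but $\nu g=(1,1)$.

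### 4.3. Least fixpoints

Let $h(b)=\overline{f(\overline b)}$. Since $\overline u\ominus\overline v=v\ominus u$, complementation reverses the order, $h$ is non-expansive, and $\nu h=\overline{\mu f}$. The increment of $h$ at $\overline a$ is
$$x\mapsto f(a)\ominus f(a\ominus x).$$
Thus $h^\#_{\overline a}$ and $h^*_{\overline a}$ are the dual approximations $f^a_\#$ and $f^a_*$ of [BEKP23], which track decreases of $a$. Applying Theorems 4.1 and 4.2 to $h$ and $\overline a$ gives the dual rules. A fixpoint $a$ equals $\mu f$ iff $\nu f^a_\#=\emptyset$, and a post-fixpoint $a$ satisfies $a\le\mu f$ whenever $\nu f^a_*=\emptyset$.

## 5. Conclusion

The fixpoint check of [BEKP23] comes down to the inequality $\Delta(x)\ominus c\le\Delta(x\ominus c)$, used twice. The first use shrinks a self-sustaining increase to a step, and the second adjusts the height of that step to $\iota$. The decomposition into nested steps, the approximation theorem, the Galois connection and the transfer of fixpoints all drop out of the proof.

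The ingredients have precedents. The set on which $\nu f\ominus a$ is maximal is already the witness in [BEKP23, Lemma 4.1], and choosing such a set is a standard device in uniqueness proofs. The height $\theta$ in Lemma 2.2 is the last coefficient of the decomposition used in that paper, and Lemma 3.5 contains its antitonicity lemma.

Related ideas are known over the reals. The post-fixpoints of a monotone, additively homogeneous map form a tropical cone, and so are closed under joins and under subtracting constants (see, e.g., [AGS19]). Allamigeon, Gaubert and Goubault [AGG10] decide extremality in a tropical polyhedral cone from the two-valued vectors of a tangent cone. Akian, Gaubert and Hochart [AGH20] characterise uniqueness of nonlinear Perron–Frobenius eigenvectors by local conditions on sets of coordinates. Lins [Lin21] gives a uniqueness criterion for fixpoints of maps that are non-expansive in a polyhedral norm. These results are not stated for truncated or discrete arithmetic, and we do not use them. Our contribution is to apply the closure under subtraction directly to the increment, where it replaces the approximation machinery, and to reduce the rule for pre-fixpoints to the rule for fixpoints.

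An extension to infinite $Y$ is listed as future work in [BEKP23]. Lemma 2.2 shows the obstacle, since there need not be a highest level separated from the others. In fact, the rule is unsound there as it stands. On $[0,1]^{\mathbb N}$ with the supremum norm, let
$$f(b)(n)=b(n+1)\ominus2^{-(n+1)}.$$
This function is non-expansive, and both $a=0$ and $n\mapsto1-2^{-n}$ are fixpoints. Yet $f^\#_{a,\theta}(S)=\emptyset$ for every $S$ and every $\theta>0$. An extension must therefore restrict the functions or allow increases other than steps.
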